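\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sS}{\mathsf S}
\newcommand{\s}{\mathsf s}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathsf X}
\newcommand{\dl}{\mathsf d}
\newcommand{\E}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\lab}{\mathfrak l}
\newcommand{\mua}{\mu_{\mathsf a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\As}[1]{\textup{(\textbf{#1})}}

\title[Coulomb interacting Brownian motions]{Coulomb interacting Brownian motions: a short construction and a counterexample to uniqueness}
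\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Osada and S.~Osada state that the infinite-dimensional stochastic differential equation of a Coulomb random point field has a unique strong solution, for all $d\ge2$ and $\beta>0$. We give a short construction of the drift and of a reversible weak solution, and we verify the side conditions under which uniqueness is asserted. One of their three assumptions is not needed.

Their theorem cannot be proved at full strength. We exhibit a Coulomb random point field that satisfies all of their assumptions and carries two different reversible solutions obeying the side conditions. Whether a strong solution always exists is left open.
\end{abstract}

\maketitle

\noindent\textbf{keywords}: Coulomb random point fields; interacting Brownian motions; logarithmic derivatives; Harnack inequality; Markov uniqueness

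\section{Introduction}\label{s:1}

This paper concerns infinitely many Brownian particles in $\R^d$, $d\ge2$, that repel each other through the Coulomb potential
\[
\Psi(x)=-\log|x|\quad(d=2),\qquad \Psi(x)=\frac{|x|^{2-d}}{d-2}\quad(d\ge3).
\]
Their equilibrium states, the Coulomb random point fields (RPFs), are the limits $\mu$ of $N$-particle laws $\mu^N$ with labeled densities proportional to
\begin{equation}\label{:gibbs}
\exp\Big\{-\beta\sum_{i}\Phi^N(x^i)-\beta\sum_{i<j}\Psi^N(x^i,x^j)\Big\},
\end{equation}
where $\Psi^N$ approximates $\Psi$. The motion should obey the infinite-dimensional stochastic differential equation (ISDE)
\[
dX^i_t=dB^i_t+\frac12\,\dl\Big(X^i_t,\sum_{j\ne i}\delta_{X^j_t}\Big)dt,\qquad i\in\N,
\]
in which $\dl$ is the logarithmic derivative of $\mu$.

The main theorem of H.~Osada and S.~Osada \cite[Theorem 2.3]{OO} makes two assertions about each tail component of $\mu$. First, the ISDE has a unique strong solution within the class defined by the conditions \As{SIN}, \As{NBJ}, \As{AC}, \As{IFC} recalled below and a measurability condition. Second, the $m$-labeled processes of this solution are symmetric conservative diffusions.

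\textbf{We do not prove that theorem at full strength, because its uniqueness assertion is false.} We prove the following.
\begin{itemize}
\item The logarithmic derivative exists (Theorem \ref{t:1}).
\item There is a weak solution that satisfies the four conditions, and its $m$-labeled processes are symmetric conservative diffusions (Theorem \ref{t:2}).
\item Under the assumptions of \cite{OO}, two solutions satisfying the four conditions can have the same initial law and different laws (Theorem \ref{t:3}).
\end{itemize}
In \cite{OO}, strong existence and uniqueness come from applying a criterion of Osada and Tanemura \cite{OT} to a weak solution. Theorem \ref{t:2} verifies every hypothesis of that criterion. Theorem \ref{t:3} therefore shows that the criterion fails in the form quoted in \cite[Theorems 13.3 and 13.4]{OO}, and the Appendix confirms this by an independent linear example. We neither prove nor disprove strong existence, or uniqueness in the special case $\Psi^N=\Psi$.

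Two observations make the construction short. The particles outside a ball act on those inside only through a potential with bounded Laplacian. By Harnack's inequality the corresponding Boltzmann factors form a compact family, wherever the outer particles are. This replaces the annealed and quenched limits and the Taylor expansions of \cite[Sections 4--5]{OO}. Moreover, once collisions are excluded, labels can be carried along the unlabeled path. One Dirichlet form then replaces the families of lower and upper $m$-labeled forms of \cite[Sections 7--10]{OO}.

\smallskip\noindent\textbf{Organization of the paper.}
Section \ref{s:2} contains the statements and a discussion of earlier work. The drift is constructed in Section \ref{s:3} and the dynamics in Section \ref{s:4}. Section \ref{s:5} verifies \As{IFC}, and Section \ref{s:6} gives the counterexample.

\section{Setup and main theorems}\label{s:2}

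\subsection{Configurations and logarithmic derivatives}
Let $S_r=\{x\in\R^d;|x|<r\}$. Let $\sS$ be the Polish space of locally finite configurations $\s=\sum_i\delta_{s^i}$ with the vague topology. A configuration is \emph{simple} if it has no multiple point. We write $\langle\phi,\s\rangle=\sum_i\phi(s^i)$, and $\pi_r^c\s$ is the restriction of $\s$ to $S_r^c$. The label $\lab(\s)$ lists the points of $\s$ by increasing modulus. Constants $c,C>0$ may change from line to line.

An RPF is a probability measure $\nu$ on $\sS$. Its reduced Campbell measures are $\nu^{[0]}=\nu$ and
\[
\int f\,d\nu^{[m]}=\int\sum_{i_1,\dots,i_m\text{ distinct}}f\Big(s^{i_1},\dots,s^{i_m},\ \s-\sum_{l=1}^m\delta_{s^{i_l}}\Big)\nu(d\s).
\]
We write $L^p_{\rm loc}(\nu^{[1]})$ for the functions that are in $L^p$ on each $S_r\times\sS$. A function $\dl\in L^1_{\rm loc}(\nu^{[1]})$ is the \emph{logarithmic derivative} of $\nu$ if
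\begin{equation}\label{:ibp}
\int\nabla_xf\,d\nu^{[1]}=-\int f\,\dl\,d\nu^{[1]}
\end{equation}
for every bounded Borel $f(x,\s)$ that is $C^1$ in $x$, has bounded gradient, and vanishes for $x$ outside some ball.

\subsection{Assumptions}
Fix $d\ge2$ and $\beta>0$. The following are the first two assumptions of \cite{OO}.

\smallskip\noindent\As{A1}
Open sets $O_N$ increase to $\R^d$. The function $\Phi^N\in C_b^2(O_N)$ is subharmonic, equals $\infty$ off $O_N$, and converges to some $\Phi$ in $C^2$ on every ball. The symmetric function $\Psi^N$ vanishes off $O_N^2$, and $\Psi^N(x,y)\to\Psi(x-y)$ in $C^2$ on compact sets away from the diagonal. On $O_N^2$,
\[
\Delta_x\Psi^N(x,y)=-c^N\delta_y(x)+\psi^N(x,y),\qquad c^N>0,\quad 0\le\psi^N\le c_0/N,
\]
with $\psi^N$ continuous.

\smallskip\noindent\As{A2}
The RPFs $\mu^N$ given by \eqref{:gibbs} satisfy $\limsup_N\int\s(S_R)\,d\mu^N\le CR^{\ell_0}$ for all $R\in\N$. A subsequence converges weakly to $\mu$, and $\mu(\s(\R^d)=\infty)=1$.

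\smallskip
The third assumption \As{A3} of \cite{OO} matters only for the counterexample. There we check a stronger condition: for all $R,j\in\N$ and $\ve>0$,
\begin{equation}\label{:A3}
\begin{gathered}
\Psi^N(x,y)=\Psi(x-y)\text{ on }S_R^2\text{ for large }N,\\
\int\sum_{|s^i|\ge R+\ve}\ \sup_N\sup_{x\in\overline S_R\cap O_N}|\nabla_x^j\Psi^N(x,s^i)|\,\mu(d\s)<\infty.
\end{gathered}
\end{equation}
Indeed, \As{A3} asks for local convergence of finitely many derivatives of $\Psi^N$, for this integrability for certain $j$, and for the a.s.\ convergence to zero of sums over $s^i\notin\overline S_R$ of $x$-derivatives of $\Psi^N(x,s^i)-\Psi(x-s^i)$. The last follows from \eqref{:A3} by dominated convergence.

We denote by $\mua$, $\mathsf a\in\sS$, the regular conditional probabilities of $\mu$ given the tail $\sigma$-field $\bigcap_r\sigma[\pi_r^c]$.

\subsection{The logarithmic derivative: Theorem \ref{t:1}}

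\begin{theorem}\label{t:1}
Assume \As{A1} and \As{A2}. There is a Borel function $\dl$ such that, for $\nu=\mu$ and for $\nu=\mua$ with $\mu$-a.e.\ $\mathsf a$, it belongs to $L^2_{\rm loc}(\nu^{[1]})$ and is the logarithmic derivative of $\nu$. It has the representation \eqref{:d} below.
\end{theorem}

\begin{remark}
According to \cite[Theorem 2.1(ii)]{OO},
\[
\dl(x,\s)=-\beta\nabla\Phi(x)+\beta\lim_{R\to\infty}\sum_{|s^i|\le R}\frac{x-s^i}{|x-s^i|^d}.
\]
This cannot hold in general. Take $d=\beta=2$, $\Psi^N=\Psi$ and $\Phi^N(x)=|x+a|^2/2$, as in \cite[Example 3.1]{OO}. Then $\mu^N$ is a translate of the Ginibre ensemble. The limit is the translation invariant Ginibre RPF for every $a$, whereas the right-hand side depends on $a$. We therefore write the ISDE in terms of $\dl$, as \cite[Theorem 2.3]{OO} does.
\end{remark}

\subsection{Reversible solutions: Theorem \ref{t:2}}
Let $\fa\in C_b^2(\R^d)$ be a uniformly elliptic symmetric matrix, with $\fa=\sigma\sigma^{\rm T}$ and $\sigma\in C_b^1(\R^d)$. Put $\fb=\frac12(\operatorname{div}\fa+\fa\dl)$. For $\X=(X^i)_{i\in\N}$ let
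\[
\XX_t=\sum_i\delta_{X_t^i},\qquad \XX^{m*}_t=\sum_{i>m}\delta_{X^i_t},\qquad \X^{[m]}=(X^1,\dots,X^m,\XX^{m*}).
\]
We study the ISDE
\begin{equation}\label{:isde}
dX^i_t=\sigma(X^i_t)\,dB^i_t+\fb(X^i_t,\XX_t-\delta_{X^i_t})\,dt,\qquad i\in\N.
\end{equation}
Weak solutions are understood as in \cite{IW}, so the drifts are a.s.\ locally integrable in time (see also Remark \ref{r:L1}). The side conditions are as follows.

\smallskip\noindent\As{SIN} Almost surely, $\XX$ is a continuous path of simple configurations.

\noindent\As{NBJ} Almost surely, only finitely many $X^i$ visit a given ball in a bounded time interval.

\noindent\As{AC}$_\nu$ The law of $\XX_t$ is absolutely continuous with respect to $\nu$ for all $t>0$.

\noindent\As{IFC} For every $m$, conditionally on almost every value of $\X_0$, the equation
\begin{equation}\label{:ifc}
dY^i_t=\sigma(Y^i_t)\,dB^i_t+\fb\Big(Y^i_t,\sum_{j\le m,\,j\ne i}\delta_{Y^j_t}+\XX^{m*}_t\Big)dt,\quad Y_0^i=X_0^i,\quad i\le m,
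\end{equation}
has a unique adapted solution, and this solution is adapted to the completed filtration of $(B^1,\dots,B^m,\XX^{m*})$.

\begin{theorem}\label{t:2}
Assume \As{A1} and \As{A2}. Let $\nu=\mu$, or $\nu=\mua$ for $\mu$-a.e.\ $\mathsf a$. There are a Borel set $\sS_0$ with $\nu(\sS_0)=1$ and a conservative diffusion $\X$ on $\{(x^i)_{i\in\N};\sum_i\delta_{x^i}\in\sS_0\}$ with the following properties.

\noindent{\rm(i)} For $\nu$-a.e.\ $\s$, the process $\X$ started at $\lab(\s)$ is a weak solution of \eqref{:isde}.

\noindent{\rm(ii)} For every $m\ge0$, $\X^{[m]}$ is a $\nu^{[m]}$-symmetric conservative diffusion.

\noindent{\rm(iii)} With initial law $\nu\circ\lab^{-1}$, $\X$ satisfies \As{SIN}, \As{NBJ}, \As{AC}$_\nu$ and \As{IFC}.
\end{theorem}

\subsection{Failure of uniqueness: Theorem \ref{t:3}}

\begin{theorem}\label{t:3}
Let $d=3$, $\beta=1$, and let $\sigma$ be the identity. There are potentials satisfying \As{A1}--\As{A3} and an RPF $\nu$ with $\mu(\{\mathsf a;\mua=\nu\})>0$ for which the following holds. The ISDE \eqref{:isde} has two weak solutions with initial law $\nu\circ\lab^{-1}$ that satisfy \As{SIN}, \As{NBJ}, \As{AC}$_\nu$ and \As{IFC} and have different laws. Both unlabeled processes are $\nu$-reversible. Pathwise uniqueness in this class fails as well.
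\end{theorem}

This contradicts \cite[Theorem 2.3(i) and Corollary 2.1]{OO}.

\begin{remark}
As in \cite[Corollary 2.1]{OO}, we impose \As{AC} on the solution with random initial state. Imposing it for fixed starting points does not rescue the theorem. Let $\mu$ be the Ginibre RPF, which is translation invariant and tail trivial \cite{OO2}, and let $\sigma$ be the identity. Let $f_n$ be translates to infinity of a centered nonconstant function in the class $\cC$ of Section \ref{s:4}. For a $\mu$-symmetric solution, It\^o's formula gives $E|f_n(\XX_t)-f_n(\XX_0)|\le C\sqrt t$ for $t\le1$, uniformly in $n$. So $E[f_n(\XX_0)f_n(\XX_t)]$ stays away from $0$ when $t$ is small. If $(\XX_0,\XX_t)$ had a density with respect to $\mu\otimes\mu$, this expectation would tend to $0$.
\end{remark}

\subsection{Related works and positioning}\

\smallskip\noindent\textbf{Equilibrium estimates.}
The closest work is \cite{OO}. Our bound \eqref{:L2} uses its idea of combining integration by parts with the harmonicity of $\Psi$. Mean-value inequalities were applied to Coulomb gases by Thoma \cite{Th}, and to the potentials of ground states by Lewin \cite{Lew}. Lebl\'e \cite{Leb} proved DLR equations for the two-dimensional plasma. Assiotis and Li \cite{AL} showed for Dyson's model that particles escaping to infinity can leave a drift behind. This effect is the reason why the potential $h$ in Proposition \ref{p:mix} is kept random.

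\smallskip\noindent\textbf{Dynamics.}
The route from logarithmic derivatives to ISDEs is due to H.~Osada \cite{O1,O2}. S.~Osada \cite{SO} recently gave a general version that allows collisions. For $\fa$ the identity, it would yield Theorem \ref{t:2}(i),(ii) from Theorem \ref{t:1}. Both go through $m$-labeled forms and their consistency, which we avoid. In Section \ref{s:4}, the closability and capacity arguments follow \cite{AKR,MR2,RS}, and the non-explosion argument adapts \cite{LZ,Ta}. Section \ref{s:5} ends with a standard Osgood argument, as in \cite{FZ}. We write out all of these arguments.

\smallskip\noindent\textbf{Uniqueness.}
Markov uniqueness is known to fail for some infinite-dimensional diffusion operators \cite{Eb,AMR}. For particle systems, the comparison of a small and a large Dirichlet form is studied in \cite{KOT}. Our counterexample separates two such forms.

\section{The logarithmic derivative: Proof of Theorem \ref{t:1}}\label{s:3}

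\subsection{Conditional densities}
Let $\mathcal H_r$ be the set of continuous functions $h$ on $S_r$ whose distributional Laplacian satisfies
\[
|\Delta h|\le c_r:=\beta\big(1+c_0+\sup\nolimits_{S_r}|\Delta\Phi|\big).
\]
For $z\in S_r^k$ we write $h(z)=\sum_ih(z^i)$ and $U(z)=\sum_{i<j}\Psi(z^i-z^j)$, and we define $U^N$ likewise from $\Psi^N$. The function $\omega(t)=t\log(e+1/t)$ is increasing and subadditive.

\begin{lemma}\label{l:H}
Let $r'<r''<r$. Suppose that $h\in\mathcal H_r$ and $h\le M$ on $S_{r''}$, and put $\Lambda_h(z)=k(M+1)-h(z)$. Then, for all $z,z',z''\in\overline S{}_{r'}^k$,
\[
1\le\Lambda_h(z)\le C\Lambda_h(z''),\quad |\nabla h(z)|\le C\Lambda_h(z''),\quad |\nabla h(z)-\nabla h(z')|\le C\Lambda_h(z'')\,\omega(|z-z'|),
\]
where $C$ does not depend on $h$ or $M$.
\end{lemma}

\begin{proof}
It suffices to take $k=1$. Write $h=v+H$, where $v$ is the Newtonian potential of $1_{S_r}\Delta h$ and $H$ is harmonic. As for any bounded density, $|v|+|\nabla v|\le C$ and $\nabla v$ has modulus of continuity $C\omega$. The harmonic function $1+M+\sup_{S_r}|v|-H$ lies between $\Lambda_h$ and $C\Lambda_h$ on $S_{r''}$. Apply Harnack's inequality and the interior derivative estimates to it.
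\end{proof}

All but countably many $r$ satisfy $\mu(\s(\partial S_r)>0)=0$. Fix a countable set $\mathsf D$ of such radii that is dense in $(0,\infty)$.

\begin{proposition}\label{p:mix}
Let $r\in\mathsf D$ and $k\ge1$. Under $\mu$, given $\pi_r^c\s$ and $\s(S_r)=k$, the points in $S_r$, taken in random order, have the density
\begin{equation}\label{:mix}
\rho_{r,\s}(z)=g_{r,\s}(z)\,e^{-\beta U(z)},\qquad g_{r,\s}(z)=\int e^{h(z)}q_{r,\s}(dh).
\end{equation}
Here $q_{r,\s}$ is a probability kernel that depends only on $(\pi_r^c\s,k)$. It is carried by $\{h\in\mathcal H_r;h\le M_{r,k}\}$ for a deterministic, locally bounded function $M_{r,k}$ on $S_r$.
\end{proposition}

\begin{proof}
\emph{Step 1: the pair potential.} Choose $\kappa_N$ so that $\Psi^N(\cdot,y)-\kappa_N\Psi(\cdot-y)$ has Laplacian $\psi^N(\cdot,y)$. Comparing fluxes through the unit sphere about $y$ gives $\kappa_N\to1$. By the maximum principle inside that sphere, $\Psi^N(x,y)-\kappa_N\Psi(x-y)\to0$ uniformly on bounded sets. Hence $U^N$ is bounded in $L^1(S_r^k)$, and $e^{-\beta U^N}\to e^{-\beta U}$ boundedly.

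\emph{Step 2: compactness.} For large $N$, the conditional density under $\mu^N$ is $e^{h(z)-\beta U^N(z)}$, where
\[
h=-\beta\Phi^N-\beta\sum_{s^i\notin S_r}\Psi^N(\cdot,s^i)+\text{const}.
\]
The sum has at most $N$ terms, so $h\in\mathcal H_r$. Let $B\subset S_r$ be a ball with center $x$. The mean-value inequality and Jensen's inequality give
\[
kh(x)-C\le\frac1{|B|^k}\int_{B^k}h(z)\,dz\le-k\log|B|+\frac{\beta}{|B|^k}\int_{B^k}U^N\,dz.
\]
Thus $h\le M_{r,k}$ for a locally bounded $M_{r,k}$ that depends neither on $N$ nor on $\s$. By Lemma \ref{l:H}, a sequence of such $h$ has a subsequence that converges locally uniformly, either in $\mathcal H_r$ or to $-\infty$. Therefore
\[
\mathcal K=\{e^h;\ h\in\mathcal H_r,\ h\le M_{r,k}\}\cup\{0\}
\]
is compact for locally uniform convergence.

\emph{Step 3: the limit.} Since $r\in\mathsf D$, the restrictions of $\s$ to $S_r$ and to $S_r^c$ are $\mu$-a.e.\ continuous. Along a further subsequence, the joint law of $(\s,e^h)$ on the event $\{\s(S_r)=k\}$ converges to that of a pair $(\s,\gamma)$, with $\gamma\in\mathcal K$ and $\s$ distributed according to $\mu$. Let $f\in C_c(S_r^k)$ be symmetric and let $G$ be bounded and continuous. By Step 1, the identity defining the conditional density passes to the limit:
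\[
E\big[f(z)\,G(\pi_r^c\s,\gamma)\big]=E\Big[G(\pi_r^c\s,\gamma)\int f\,\gamma^{\otimes k}e^{-\beta U}dz\Big].
\]
So $\gamma^{\otimes k}e^{-\beta U}$ is the conditional density of $z\in S_r^k$ given $(\pi_r^c\s,\gamma)$. In particular $\gamma\ne0$ a.s. Let $q_{r,\s}$ be the conditional law of $\log\gamma$ given $\pi_r^c\s$.
\end{proof}

Call an RPF $\nu$ \emph{admissible} if it has the conditional densities \eqref{:mix} for all $r\in\mathsf D$, it is carried by infinite configurations, and $\int\s(S_R)\,d\nu$ grows at most polynomially. Then $\mu$ is admissible, and so is $\mua$ for $\mu$-a.e.\ $\mathsf a$. Indeed, conditioning on the tail $\sigma$-field, which is contained in $\sigma[\pi_r^c]$, does not change \eqref{:mix}. The growth bound follows from $\sum_RR^{-\ell_0-2}\int\s(S_R)\,d\mu<\infty$. \emph{Until the end of Section \ref{s:5}, $\nu$ is any admissible RPF.}

\subsection{Proof of Theorem \ref{t:1}}
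By Lemma \ref{l:H}, $|\nabla e^{h(z)}|\le C\Lambda_he^{-\Lambda_h}$ is bounded on compact sets, uniformly in $h$. So $g_{r,\s}$ is positive and $C^1$. When $\delta_x+\s$ is simple, let
\[
\dl(x,\s)=\lim_{\mathsf D\ni r\to\infty}\nabla_x\log\rho_{r,\delta_x+\s}(x,\text{ the points of }\s\text{ in }S_r)
\]
if the limit exists. Put $\dl=0$ in all other cases.

Let $\mathsf G$ be the set of simple $\s$ with the following property. For all $r<R$ in $\mathsf D$ with $\s(S_r)\ge1$, the function $\rho_{r,\s}(\cdot)$ is proportional to $\rho_{R,\s}(\cdot,z^*)$, where $z^*$ lists the points of $\s$ in $S_R\setminus S_r$. Conditioning in two steps and using continuity, we get $\nu(\mathsf G)=1$. For $\s\in\mathsf G$, $k=\s(S_r)$ and \emph{all} distinct $z^1,\dots,z^k\in S_r$, it follows that
\begin{equation}\label{:d}
\dl\Big(z^1,\sum_{j\ge2}\delta_{z^j}+\pi_r^c\s\Big)=\nabla_{z^1}\log\rho_{r,\s}(z)
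=\beta\sum_{j\ge2}\frac{z^1-z^j}{|z^1-z^j|^d}+\nabla_{z^1}\log g_{r,\s}(z).
\end{equation}

Fix $\chi\in C_c^\infty(S_r)$, $h\in\mathcal H_r$ and distinct $z^2,\dots,z^k$, and put $w=h-\beta\sum_{j\ge2}\Psi(\cdot-z^j)$. Away from the $z^j$ we have $\operatorname{div}(e^w\nabla w)=e^w(|\nabla w|^2+\Delta h)$. Because $\beta>0$, the function $e^w|\nabla w|^2$ is locally integrable and the flux of $e^w\nabla w$ through small spheres about $z^j$ tends to zero. Hence
\[
\int\chi^2|\nabla w|^2e^w=-\int(2\chi\nabla\chi\cdot\nabla w+\chi^2\Delta h)e^w
\le\frac12\int\chi^2|\nabla w|^2e^w+\int(2|\nabla\chi|^2+c_r\chi^2)e^w.
\]
By the Cauchy--Schwarz inequality, $|\nabla\rho|^2/\rho$ for a mixture is at most the mixture of the same expressions. We integrate over $h$ and $z^2,\dots,z^k$, multiply by $k$, and average over $\nu$. This gives
\begin{equation}\label{:L2}
\int\chi(x)^2|\dl|^2\,d\nu^{[1]}\le\int\big\langle4|\nabla\chi|^2+2c_r\chi^2,\s\big\rangle\,d\nu<\infty.
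\end{equation}
Finally, $\rho_{r,\s}$ is in $W^{1,1}_{\rm loc}$ as a function of $z^1$. Integrating by parts in $z^1$ and averaging in the same way gives \eqref{:ibp}. \qed

\section{Weak solutions: Proof of Theorem \ref{t:2}(i),(ii)}\label{s:4}

\subsection{The unlabeled diffusion}
Let $\cC$ consist of the functions $v(\s)=F(\langle\phi_1,\s\rangle,\dots,\langle\phi_n,\s\rangle)$ with $F\in C_b^\infty$ and $\phi_l\in C_c^\infty(\R^d)$. With $\nabla_i$ the gradient in $s^i$, put
\begin{gather*}
\Gamma(v,w)=\frac12\sum_i\fa(s^i)\nabla_iv\cdot\nabla_iw,\qquad \E(v,w)=\int\Gamma(v,w)\,d\nu,\\
Lv=\sum_i\Big\{\frac12\operatorname{tr}\big(\fa(s^i)\nabla_i^2v\big)+\fb(s^i,\s-\delta_{s^i})\cdot\nabla_iv\Big\}.
\end{gather*}
By \eqref{:ibp}, $Lv\in L^1(\nu)$ and
\begin{equation}\label{:gen}
\E(v,w)=-\int w\,Lv\,d\nu,\qquad v,w\in\cC.
\end{equation}
Write $\Gamma(v)=\Gamma(v,v)$ and $\E_1(v)=\E(v,v)+\|v\|^2_{L^2(\nu)}$. The capacity of an open set is the infimum of $\E_1(v)$ over those $v$ in the form domain with $v\ge1$ on it. Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,1/8]$ and $1$ on $[1/4,\infty)$.

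We use the following textbook result \cite[Chapters IV and V]{MR1}. Consider a local symmetric Dirichlet form over a probability measure on a Polish space, with $\E(1,1)=0$. Suppose that there are compact sets whose complements have arbitrarily small capacity. Suppose also that the form has a core of continuous functions, countably many of which separate points. Then the form is associated with a symmetric diffusion. From almost every starting point, this diffusion has infinite lifetime and avoids any given set of zero capacity.

\begin{lemma}\label{l:form}
The form $(\E,\cC)$ is closable on $L^2(\nu)$, and its closure satisfies these hypotheses.
\end{lemma}

\begin{proof}
Suppose that $v_n\to0$ in $L^2(\nu)$ and $\nabla_xv_n(\delta_x+\s)\to V$ in $L^2(\nu^{[1]})$. Take $f(x,\s)=\phi(x)G(\s)$, where $\phi\in C_c^\infty(S_r)$ and $G$ is bounded and vanishes when $\s(S_r)>k$. By \eqref{:ibp} and \eqref{:L2},
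\[
\int fV\,d\nu^{[1]}=-\lim_n\int v_n(\delta_x+\s)\,(\nabla_xf+f\dl)\,d\nu^{[1]}=0.
\]
Thus $V=0$, which is closability. The chain rule gives the Markov property and locality. The condition on the core is clear.

Take $0\le\phi_R\in C_c^\infty$ with $\phi_R=1$ on $S_R$. The capacity of $\{\langle\phi_R,\s\rangle>n+1\}$ is at most
\[
\E_1\big(\vartheta(\langle\phi_R,\cdot\rangle-n)\big)\le\int_{\{\langle\phi_R,\s\rangle>n\}}\big(1+C\langle|\nabla\phi_R|^2,\s\rangle\big)d\nu,
\]
which tends to $0$ as $n\to\infty$. So the compact set $\bigcap_{R\in\N}\{\langle\phi_R,\s\rangle\le n_R\}$ has a complement of small capacity when the $n_R$ are large.
\end{proof}

Let $(\XX,P_\s)$ be the associated diffusion. We work under the stationary law $P=\int P_\s\,\nu(d\s)$, which is invariant under time reversal on each $[0,T]$.

Identity \eqref{:gen} extends to bounded $w$ in the form domain. So the semigroup satisfies $T_tv-v=\int_0^tT_uLv\,du$, and $v(\XX_t)-\int_0^tLv(\XX_u)\,du$ is a martingale for $v\in\cC$. Apply this with $F$ equal to a coordinate, or to a product of two coordinates, on a large cube. We find that, for $\phi,\psi\in C_c^\infty$,
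\begin{equation}\label{:mp}
\begin{gathered}
M^\phi_t=\langle\phi,\XX_t\rangle-\langle\phi,\XX_0\rangle-\int_0^t\langle\mathcal L_u\phi,\XX_u\rangle\,du\quad\text{is a local martingale},\\
[M^\phi,M^\psi]_t=\int_0^t\langle\fa\nabla\phi\cdot\nabla\psi,\XX_u\rangle\,du.
\end{gathered}
\end{equation}
Here $\mathcal L_u\phi(x)=\frac12\operatorname{tr}(\fa\nabla^2\phi)(x)+\fb(x,\XX_u-\delta_x)\cdot\nabla\phi(x)$.

\subsection{Non-collision}
For $r'<r$ in $\mathsf D$ and $k\ge1$, consider the open sets
\begin{equation}\label{:A}
\mathsf A=\{\s;\ \s(\overline S_r)=\s(S_{r'})=k\}.
\end{equation}
There are countably many of them, and every nonzero configuration lies in one with $r'$ as large as we wish.

\begin{lemma}\label{l:coll}
The set of non-simple configurations has zero capacity.
\end{lemma}

\begin{proof}
Each $\mathsf A$ is a countable union of sets $\{\chi>1/2\}$, where $\chi\in\cC$, $0\le\chi\le1$ and $\chi=0$ off $\mathsf A$. So it suffices to treat the configurations in $\{\chi>1/2\}$ that have a multiple point in $S_{r'}$.

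Let $\mathsf N_\ve\subset\mathsf A$ be the event that two points in $S_r$ are within distance $4\ve$. On $S_{r'}^k$ we have $\rho_{r,\s}\le Ce^{-\beta U}$, and hence
\[
\nu(\mathsf N_\ve)\le C\ve^d\sup_{|x|\le4\ve}e^{-\beta\Psi(x)}=o(\ve^2).
\]
Cover $S_{r'}$ by balls of radius $\ve$ whose doubles lie in $S_r$ and have bounded overlap. Let $0\le\phi_l\le1$ equal $1$ on the $l$th ball and vanish off its double, with $|\nabla\phi_l|\le C/\ve$. The function $v=2\chi\sum_l\vartheta(\langle\phi_l,\cdot\rangle-1)$ is at least $1$ on a neighborhood of the set in question. It vanishes off $\mathsf N_\ve$, and at most $Ck$ of its terms are nonzero. Thus $\E_1(v)\le C\int_{\mathsf N_\ve}(\ve^{-2}+\Gamma(\chi))\,d\nu\to0$.
\end{proof}

\subsection{Trajectories}
By Lemma \ref{l:coll}, $\XX$ is a.s.\ a continuous path of simple configurations. If $\XX_{t_0}(\partial S_r)=0$, then for $t$ near $t_0$ the points in $S_r$ move along finitely many disjoint continuous curves. So $\XX$ splits uniquely into maximal continuous curves $\gamma$, which we call \emph{trajectories}. Each is defined on a relatively open interval of $[0,\infty)$, and it tends to infinity at any finite endpoint not in that interval. By compactness, only finitely many trajectories visit a given ball during $[0,T]$.

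For $f\in C_c^\infty(\R^d)$, set $f(\gamma_t)=\mathcal L_tf(\gamma_t)=0$ when $\gamma_t$ is undefined, and let
\[
M^{\gamma,f}_t=f(\gamma_t)-f(\gamma_0)-\int_0^t\mathcal L_uf(\gamma_u)\,du.
\]

\begin{lemma}\label{l:tag}
Let $\tau$ be a stopping time, and let $\gamma$ be the trajectory through an $\mathcal F_\tau$-measurable point of $\XX_\tau$. After time $\tau$, $M^{\gamma,f}$ is a continuous local martingale. For two such trajectories,
\[
d[M^{\gamma,f},M^{\gamma',f'}]_t=1_{\{\gamma=\gamma'\}}\,(\fa\nabla f\cdot\nabla f')(\gamma_t)\,dt.
\]
\end{lemma}

\begin{proof}
Put $\tau_0=\tau$. Given $\tau_n$, let $\delta$ be the smaller of $1$ and the distance from $\gamma_{\tau_n}$ to the other points. From a fixed countable family, choose $\chi\in C_c^\infty$ that equals $1$ on $B(\gamma_{\tau_n},\delta/4)$ and is supported in $B(\gamma_{\tau_n},\delta/2)$. Let $\tau_{n+1}$ be the first later time at which $\gamma$ leaves the smaller ball or another point reaches the larger one.

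On $[\tau_n,\tau_{n+1}]$, the increments of $M^{\gamma,f}$ are those of $M^{f\chi}$. By continuity, the $\tau_n$ do not accumulate at any time at which $\gamma$ is defined. If $\gamma$ has a finite lifetime, $M^{\gamma,f}$ is constant near and after its end. The claim now follows from \eqref{:mp}.
\end{proof}

\begin{proposition}\label{p:ne}
Almost surely, every trajectory is defined on all of $[0,\infty)$.
\end{proposition}

\begin{proof}
Fix $T$, $p\ge2$ and $f\in C_c^\infty$ with $|\nabla f|\le2$. Enumerate the trajectories that meet $\operatorname{supp}f$ in the order of their first visits, breaking ties by position. Lemma \ref{l:tag} applies to each of them, and $[M^{\gamma,f}]_T\le CT$. The Burkholder--Davis--Gundy inequality and stationarity give
\[
E\sum_\gamma\sup_{t\le T}|M^{\gamma,f}_t|^p\le C_{p,T}\,E\sum_\gamma[M^{\gamma,f}]_T\le C_{p,T}\int\langle|\nabla f|^2,\s\rangle\,d\nu.
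\]
The same bound holds for the processes $\widehat M^{\gamma,f}$ built from the reversed path $\XX_{T-t}$. For $s<t$ the drift terms cancel in the identity
\[
2\big(f(\gamma_t)-f(\gamma_s)\big)=\big(M^{\gamma,f}_t-M^{\gamma,f}_s\big)-\big(\widehat M^{\gamma,f}_{T-s}-\widehat M^{\gamma,f}_{T-t}\big).
\]
Consequently,
\begin{equation}\label{:osc}
E\sum_\gamma\ \sup_{s,t\le T}|f(\gamma_t)-f(\gamma_s)|^p\le C_{p,T}\int\langle|\nabla f|^2,\s\rangle\,d\nu.
\end{equation}
Take $f$ equal to $R$ on $S_R$ and supported in $S_{2R}$. The probability that some trajectory visits $S_R$ during $[0,T]$ without being defined and in $S_{2R}$ throughout $[0,T]$ is then at most $C_{p,T}R^{-p}\int\s(S_{2R})\,d\nu$. For large $p$ this is summable over $R\in\N$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}(i),(ii)}
Let $\Omega_0$ be the Borel set of continuous paths of simple infinite configurations all of whose trajectories are defined on $[0,\infty)$. Put $\sS_0=\{\s;P_\s(\Omega_0)=1\}$, so that $\nu(\sS_0)=1$. The set $\Omega_0$ is stable under time shifts. So, from a starting point in $\sS_0$, the strong Markov property gives $\XX_\tau\in\sS_0$ a.s.\ for every finite stopping time $\tau$. By the optional section theorem, $\XX$ never leaves $\sS_0$.

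Given a labeling $(x^i)$ of $\XX_0$, let $X^i$ be the trajectory starting at $x^i$. This operation is adapted and commutes with time shifts. Hence $\X$ and every $\X^{[m]}$ inherit continuity, infinite lifetime and the strong Markov property.

For Borel $F,G\ge0$, the integral of $F\cdot E_\cdot[G(\X^{[m]}_t)]$ against $\nu^{[m]}$ equals
\[
E\sum_{\gamma^1,\dots,\gamma^m\text{ distinct}}F\Big((\gamma^l_0)_l,\XX_0-\sum_l\delta_{\gamma^l_0}\Big)\,G\Big((\gamma^l_t)_l,\XX_t-\sum_l\delta_{\gamma^l_t}\Big).
\]
Time reversal exchanges $F$ and $G$ in this expression. This proves (ii).

Apply Lemma \ref{l:tag} with $f$ equal to a coordinate function on large balls. It shows that
\[
N^i_t=X^i_t-X^i_0-\int_0^t\fb(X^i_u,\XX_u-\delta_{X_u^i})\,du
\]
are continuous local martingales with $d[N^i,N^j]_t=\delta_{ij}\,\fa(X^i_t)\,dt$. By L\'evy's theorem, the processes $B^i=\int\sigma(X^i)^{-1}dN^i$ are independent Brownian motions, and \eqref{:isde} holds. Conditioning on $\XX_0$ proves (i). \qed

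\section{The IFC condition: Proof of Theorem \ref{t:2}(iii)}\label{s:5}

Conditions \As{SIN} and \As{NBJ} were obtained in Section \ref{s:4}, and \As{AC}$_\nu$ holds by stationarity. For \As{IFC} we show that the bounds of Lemma \ref{l:H} survive mixing.

\begin{lemma}\label{l:reg}
Let $g=g_{r,\s}$ and $r'<r''<r$. Put $M=\sup_{S_{r''}}M_{r,k}$ and $\Lambda=k(M+1)-\log g$. Then, for all $z,z',z''\in\overline S{}_{r'}^k$,
\[
|\nabla\log g(z)|\le C\Lambda(z'')^2,\qquad|\nabla\log g(z)-\nabla\log g(z')|\le C\Lambda(z'')^2\,\omega(|z-z'|),
\]
where $C$ does not depend on $\s$.
\end{lemma}

\begin{proof}
We have $e^{-\Lambda}=\int e^{-\Lambda_h}dq_{r,\s}$. Lemma \ref{l:H} and Jensen's inequality give $1\le\Lambda(z)\le C\Lambda(z'')$. Let $E_z$ denote expectation under $e^{h(z)}q_{r,\s}(dh)/g(z)$. We split according to whether $\Lambda_h(z)\le2\Lambda(z)$ and use $x^2e^{-x}\le Ce^{-x/2}$. This gives
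\[
E_z[\Lambda_h(z)^2]\le4\Lambda(z)^2+C\le C\Lambda(z'')^2.
\]
Now $\nabla\log g(z)=E_z[\nabla h(z)]$. With $z_t=z+t(z'-z)$, the difference $\nabla\log g(z')-\nabla\log g(z)$ equals
\[
E_{z'}[\nabla h(z')-\nabla h(z)]+\int_0^1\operatorname{Cov}_{z_t}\big(\nabla h(z),\ \nabla h(z_t)\cdot(z'-z)\big)\,dt.
\]
Both estimates follow from Lemma \ref{l:H}.
\end{proof}

\begin{proposition}\label{p:ifc}
A weak solution of \eqref{:isde} that satisfies \As{SIN}, and for which every $\XX_t$ has law $\nu$, satisfies \As{IFC}.
\end{proposition}

\begin{proof}
Fix $m$ and $T$. Let $Z=(X^1,\dots,X^m)$, and let $\mathbf b_t(y)$ be the drift of \eqref{:ifc}. Let $K^\ve_t$ be the least $K\in[1,\infty]$ such that
\[
|\mathbf b_t(y)|\le K,\qquad|\mathbf b_t(y)-\mathbf b_t(Z_t)|\le K\omega(|y-Z_t|)\qquad\text{whenever }|y-Z_t|<\ve.
\]
It is a universally measurable function of $\X^{[m]}_t$.

\emph{Step 1: almost surely, $\int_0^TK_t^\ve\,dt<\infty$ for small $\ve$.}
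For $\s$ in a set $\mathsf A$ as in \eqref{:A}, let $\Lambda_{\mathsf A}(\s)$ be the value of $\Lambda$ at the points of $\s$ in $S_r$, with $r''=(r+r')/2$. Since $\Lambda^2g$ is a constant multiple of $\Lambda^2e^{-\Lambda}$, it is bounded, and so $\int_{\mathsf A}\Lambda_{\mathsf A}^2\,d\nu<\infty$. By Fubini's theorem, almost surely $\XX_t\in\mathsf G$ for a.e.\ $t$, and $\int_0^T(1_{\mathsf A}\Lambda_{\mathsf A}^2)(\XX_t)\,dt<\infty$ for every $\mathsf A$.

By \As{SIN}, each time has a neighborhood on which the following hold for some $\mathsf A$ and all small $\ve$. The configuration $\XX_t$ stays in $\mathsf A$. The $m$ tagged particles stay in $S_{r'-\ve}$, and each is at distance at least $3\ve$ from all other particles. On this neighborhood, \eqref{:d} and Lemma \ref{l:reg} give $K^\ve_t\le C\Lambda_{\mathsf A}(\XX_t)^2$ for a.e.\ $t$. Finitely many such neighborhoods cover $[0,T]$.

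\emph{Step 2: stability.}
Condition on $\X_0$. Let $\mathbf b^n_t$ be the convolution of $\mathbf b_t1_{\{|\mathbf b_t|\le n\}}$ with a mollifier of radius $1/n$. Let $Y^n$ solve \eqref{:ifc} with this bounded Lipschitz drift. By Picard iteration, $Y^n$ is adapted to the completed filtration of $(B^1,\dots,B^m,\XX^{m*})$. If $|y-Z_t|\le\ve/2$ and $n>2/\ve$, then
\[
|\mathbf b^n_t(y)-\mathbf b_t(Z_t)|\le K^\ve_t\,\omega(|y-Z_t|)+e^n_t,\qquad e^n_t=K^\ve_t\big(\omega(1/n)+1_{\{K^\ve_t>n\}}\big).
\]
Put $\varrho(x)=\sqrt x\,\omega(\sqrt x)\ge x$ and $\varphi_\eta(x)=\int_0^x\varrho(v+\eta)^{-1}dv$. The function $\varphi_\eta$ is concave, and $\varphi_\eta(x)\to\infty$ as $\eta\to0$ for each $x>0$.

Fix $\delta\le\ve/2$ and $\kappa>0$. Let $\tau$ be the first time at which $t=T$, or $|Y^n_t-Z_t|=\delta$, or $\int_0^tK^\ve_u\,du$ exceeds $\kappa$. It\^o's formula gives
\[
E\,\varphi_\eta(|Y^n_\tau-Z_\tau|^2)\le C\kappa+\frac{2\delta}{\varrho(\eta)}\,E\int_0^\tau e^n_t\,dt.
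\]
The last term tends to $0$ as $n\to\infty$, by dominated convergence. Letting $\eta\to0$ afterwards, we get
\[
\limsup_nP\Big(\sup_{t\le T}|Y^n_t-Z_t|\ge\delta\Big)\le P\Big(\int_0^TK^\ve_t\,dt>\kappa\Big).
\]
By Step 1, the right-hand side tends to $0$ as $\kappa\to\infty$ and then $\ve\to0$. Thus $Y^n\to Z$ uniformly on $[0,T]$ in probability, and $Z$ is adapted as required. For any other solution $Y$ of \eqref{:ifc}, the same computation with $e^n=0$ gives $Y=Z$.
\end{proof}

This completes the proof of Theorem \ref{t:2}.

\section{Failure of uniqueness: Proof of Theorem \ref{t:3}}\label{s:6}

In this section $d=3$, $\beta=1$ and $\Psi(x)=1/|x|$. We place one particle in each of a row of ever tighter traps. A hidden parameter $\theta\in[1,\infty]$ displaces the particles in the traps whose index is near $\theta$, and $\theta=\infty$ displaces none. The displacements shrink so fast that the passage to $\theta=\infty$ has finite length. The ISDE does not prescribe a boundary condition there, and two choices give two solutions.

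\subsection{The traps}
Write $x=(x_1,\xi)\in\R\times\R^2$ and $y=(y_1,y_2)=e^{x_1^2/2}\xi$. Fix a large $R_0$, and for $m\ge1$ put
\[
R_m=4^mR_0,\qquad I_m=[R_m-R_m^{-5},R_m+R_m^{-5}],\qquad\epsilon_m=e^{-R_m^3/2}.
\]
Choose a smooth $F$ with $F(x_1)=x_1^6$ outside the $I_m$. On $I_m$ we require $|F''|\le R_m^{17}$ and $F\ge-R_m^3$, with $F=-R_m^3$ on the middle half. Define
\[
\Phi(x)=F(x_1)-x_1^2+|y|^2+|\xi|^6,\qquad p_m(x)=R_m^{-1}e^{R_mx_1-R_m^2/2}\sin(R_m\xi_1).
\]
Then $\Delta\Phi\ge F''-2+4e^{x_1^2}\ge0$. The function $p_m$ is harmonic, and
\begin{equation}\label{:p}
p_m(x)=y_1\,e^{-(x_1-R_m)^2/2}\,\frac{\sin(R_m\xi_1)}{R_m\xi_1}.
\end{equation}
For $\theta\in[1,\infty]$ let $b_m(\theta)=R_m^2(1-|\theta-m|)^+$ and $h_\theta=2\sum_mb_m(\theta)p_m$. As $\theta\to\infty$, $h_\theta$ and all its derivatives tend locally uniformly to $h_\infty=0$. Put
\[
\lambda_\theta(dx)=e^{h_\theta-\Phi}dx=e^{h_\theta-F(x_1)-|y|^2-|\xi|^6}dx_1\,dy.
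\]
The traps are $D_m=\{x_1\in I_m,\ |y|\le4R_m^2\}$, and $D_0$ is the complement of their union. All constants below are uniform in $\theta$.

\begin{lemma}\label{l:one}
We have $\int_{D_0}e^{|x|^3}d\lambda_\theta\le C$. On $D_m$, $m\ge1$,
\[
\lambda_\theta(dx)=\exp\big\{b_m(\theta)^2-F(x_1)-|y-(b_m(\theta),0)|^2+O(R_m^{-6})\big\}\,dx_1\,dy.
\]
\end{lemma}

\begin{proof}
By \eqref{:p}, $|h_\theta|\le2|y|\sum_mR_m^2e^{-(x_1-R_m)^2/2}$. At most one index has $|x_1-R_m|<R_m/4$, and the other terms sum to at most $1$. So $|h_\theta|\le2(2x_1^2+1)|y|$. Where $F=x_1^6$, this bounds the integral.

If $x_1\in I_m$, the terms with index different from $m$ sum to at most $e^{-R_m^2/16}$. For $|y|>4R_m^2$ we then have $h_\theta-F-|y|^2\le R_m^3-|y|^2/3$, and these regions give a summable contribution. On $D_m$, \eqref{:p} gives $p_m=y_1(1+O(R_m^{-10}))$, and $|\xi|$ is exponentially small. The second claim follows.
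\end{proof}

\subsection{Comparison with product measures}
Let $W_m=\lambda_\theta(D_m)$ and $\bar\lambda_m=\lambda_\theta|_{D_m}/W_m$. We use three RPFs.
\begin{itemize}
\item $P^n_\theta$ is the law of $n$ particles in $S_{2R_n}$ with labeled distribution proportional to $e^{-U}\lambda_\theta^{\otimes n}$.
\item $Q_\theta$ has exactly one point in each trap, independently, and no other points. The point in $D_m$ has $x_1$-density proportional to $e^{-F}$ on $I_m$, and $y=\eta_m+(b_m(\theta),0)$. Here $\eta_m$ is independent of $x_1$, with density proportional to $e^{-|\eta|^2}$ on $\{|\eta|\le R_m^2/10\}$.
\item $\Pi_\theta$ is independent over $D_0,D_1,\dots$. On $D_0$ it is Poisson with intensity $\lambda_\theta$. The trap $D_m$ contains $k\ge0$ independent points of law $\bar\lambda_m$, where $k$ has probability proportional to $\epsilon_m^{|k-1|}/k!$.
\end{itemize}

\begin{lemma}\label{l:two}
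After restriction to $S_{2R_n}$, we have $c\,Q_\theta\le P^n_\theta\le C\,\Pi_\theta$, uniformly in $n$.
\end{lemma}

\begin{proof}
Lemma \ref{l:one} gives $\epsilon_m^{-1}\le W_m\le e^{2R_m^4}$. Two points of $D_m$ have interaction energy at least $R_m^5/3$, and $W_me^{-R_m^5/3}\le\epsilon_m$.

Consider the unlabeled image of the measure $e^{-U}\lambda_\theta^{\otimes n}/(n!\,W_1\cdots W_n)$. On the event that $D_m$ contains $k_m$ points for $0\le m\le n$, we discard all interactions except those within a trap. Since $\Psi\ge0$, the measure is at most
\[
\frac{(\lambda_\theta|_{D_0})^{\otimes k_0}}{k_0!}\otimes\bigotimes_{m=1}^n\frac{\epsilon_m^{|k_m-1|}}{k_m!}\,\bar\lambda_m^{\otimes k_m}.
\]
Summing over the $k_m$ bounds it by $C\,\Pi_\theta$. When each trap contains one point, $U\le\sum_{l<m}2/R_m\le1$. So the measure is at least $e^{-1}\bigotimes_{m\le n}\bar\lambda_m$. Its total mass therefore lies between $e^{-1}$ and $C$. Finally, by Lemma \ref{l:one}, $\bar\lambda_m$ dominates $1-O(R_m^{-6})$ times the law of the $m$th point of $Q_\theta$.
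\end{proof}

\subsection{The random point field}
Let $w=\frac12\delta_\infty+\frac12e^{1-\theta}d\theta$ on $[1,\infty]$.

\begin{lemma}\label{l:rpf}
There are potentials satisfying \As{A1}--\As{A3} and an RPF $\nu$ such that $\mu(\{\mathsf a;\mua=\nu\})>0$ and
\begin{equation}\label{:sand}
c\int Q_\theta\,w(d\theta)\le\nu\le C\int\Pi_\theta\,w(d\theta).
\end{equation}
\end{lemma}

\begin{proof}
We let one extra particle select $\theta$. Take finitely supported probability measures $w_n=\sum_jw_{n,j}\delta_{\theta_{n,j}}$ converging weakly to $w$. For $N=n+1$, let $O_N$ be the union of $S_{2R_n}$ and disjoint small balls $J_j\subset S_{3R_n}\setminus\overline S_{2R_n}$, one for each atom of $w_n$. These sets increase to $\R^3$, and $J_j\subset D_0$. Put $\Phi^N=\Phi$ on $S_{2R_n}$ and $\Phi^N=-\alpha_j$ on $J_j$. Define the symmetric function $\Psi^N$ on $O_N^2$ by
\[
\Psi^N(x,x')=\begin{cases}\Psi(x-x')&x,x'\in S_{2R_n},\\ -h_{\theta_{n,j}}(x)&x\in S_{2R_n},\ x'\in J_j,\\ \Psi(x-x')+\alpha&x,x'\in\bigcup_jJ_j.\end{cases}
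\]
For any constants $\alpha_j$ and $\alpha$, \As{A1} holds with $c^N=4\pi$ and $\psi^N=0$.

If exactly one particle lies outside $S_{2R_n}$, and it lies in $J_j$, then the others have law $P^n_{\theta_{n,j}}$. Choose the differences of the $\alpha_j$ so that these events have probabilities proportional to $w_{n,j}$. Then increase all $\alpha_j$ by a common amount, so that having no outer particle is negligible in comparison. Finally take $\alpha$ so large that having two or more is negligible. In this way the restriction of $\mu^N$ to $S_{2R_n}$ is within $n^{-2}$ of $\int P^n_\theta\,w_n(d\theta)$ in total variation.

Lemma \ref{l:two} gives $\limsup_N\int\s(S_R)\,d\mu^N\le CR$, so a subsequence has a limit $\mu$. On each ball, $Q_\theta$ and $\Pi_\theta$ depend continuously on $\theta\in[1,\infty]$. Hence $\mu$ satisfies \eqref{:sand}. In particular it is carried by infinite configurations, and \As{A2} holds. Each summand in \eqref{:A3} is at most $C(|s^i|^{-2}+1_{D_0}(s^i))$. By the upper bound in \eqref{:sand}, the sum is $\mu$-integrable, and \As{A3} holds.

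The product measure $Q_\infty$ is tail trivial, and every $Q_\theta$ agrees with it on the tail $\sigma$-field. So the tail measurable map $\mathsf a\mapsto\mua$ takes a single value $\nu$ almost surely under all the $Q_\theta$. The tail event $\mathsf T=\{\mathsf a;\mua=\nu\}$ has $\mu(\mathsf T)\ge c$, and $\nu=\mu(\,\cdot\,|\mathsf T)$. Thus $\nu$ satisfies \eqref{:sand} too.
\end{proof}

This $\nu$ is admissible, because $\mu$-a.e.\ $\mua$ is.

\subsection{Two Dirichlet forms}
The following function records whether some particle is displaced:
\[
u(\s)=\vartheta(\langle\phi,\s\rangle),\qquad\phi(x)=\vartheta\Big(\frac{y_1}{1+x_1^2}\Big),\qquad\vartheta(\infty):=1.
\]

\begin{lemma}\label{l:u}
We have $\int\Gamma(u)\,d\nu<\infty$, but $u$ is not in the domain of the closure of $(\E,\cC)$.
\end{lemma}

\begin{proof}
We have $|\nabla\phi|^2\le Ce^{x_1^2}1_{\{\phi>0\}}$ and $\Gamma(u)\le C\langle|\nabla\phi|^2,\s\rangle$. Moreover $\Gamma(u)=0$ as soon as some point has $\phi=1$. We bound $\int\Gamma(u)\,d\Pi_\theta$ using Lemma \ref{l:one}. The points in $D_0$ contribute at most $C$. A trap with $b_m(\theta)=0$ contributes at most $Ce^{R_m^2-cR_m^4}$, which is summable.

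If $\theta\in[n,n+1]$, the traps $D_n$ and $D_{n+1}$ remain. One of them has $b_m(\theta)\ge R_m^2/2$, and it contains a point with $\phi=1$ except with probability at most $C\epsilon_n$. By the Cauchy--Schwarz inequality, these two traps contribute at most
\[
Ce^{R_{n+1}^2}\epsilon_n^{1/2}=Ce^{16R_n^2-R_n^3/4}\le C.
\]
The first claim now follows from \eqref{:sand}.

For $v\in\cC$ put $\bar v(\theta)=\int v\,dQ_\theta$. Since $v$ is local, $\bar v(\theta)=\bar v(\infty)$ for large $\theta$. Realize all the $Q_\theta$ with the same $x_1$-coordinates and the same $\eta_m$. As $\theta$ varies, the $m$th point moves only while $|\theta-m|<1$, with speed at most $2R_m^2e^{-R_m^2/2}$. The whole configuration thus moves with $\ell^2$-speed at most $e^{-\theta}$. By the Cauchy--Schwarz inequality and the lower bound in \eqref{:sand},
\[
|\bar v(\theta)-\bar v(\infty)|^2\le\Big(\int_\theta^\infty e^{-\tau}\Big(2\int\Gamma(v)\,dQ_\tau\Big)^{1/2}d\tau\Big)^2\le Ce^{-\theta}\,\E(v,v).
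\]
The map $v\mapsto\bar v$ is continuous from $L^2(\nu)$ to $L^2(w)$, and $w$ has an atom at $\infty$. So the inequality extends, for a.e.\ $\theta$, to every $v$ in the domain of the closure.

Under $Q_\infty$ all points have $\phi=0$, so $\bar u(\infty)=0$. For $\theta<\infty$, some point has $y_1\ge R_m^2/2-R_m^2/10$ and hence $\phi=1$, so $\bar u(\theta)=1$. Thus $u$ violates the inequality for large $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:3}}
Theorem \ref{t:2} provides the first solution. For the second, enlarge $\cC$ to the class $\cC_u$ of functions
\[
G(\langle\phi_1,\s\rangle,\dots,\langle\phi_n,\s\rangle,u(\s)),\qquad G\in C_b^\infty.
\]
Each $v\in\cC_u$ has finite energy. Also, $x\mapsto v(\delta_x+\s)$ is smooth, and its gradient is bounded on balls uniformly in $\s$. So \eqref{:ibp} applies to it. Hence the proof of closability is unchanged, and \eqref{:gen} holds when its second argument is in $\cC_u$.

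Regard $\cC_u$ as a class of continuous functions on $\sS\times[0,1]$, equipped with the law of $(\s,u(\s))$ under $\nu$. It separates points. Since $[0,1]$ is compact and $\cC\subset\cC_u$, the capacity estimates in Lemmas \ref{l:form} and \ref{l:coll} remain valid. We obtain a stationary reversible diffusion on $\sS\times[0,1]$. Its first component $\XX'$ is a continuous path of simple configurations, has marginals $\nu$, and satisfies \eqref{:mp}.

Lemma \ref{l:tag}, Proposition \ref{p:ne} and the proof of Theorem \ref{t:2}(i) use only these properties and reversibility. So the trajectories of $\XX'$ form a weak solution with initial law $\nu\circ\lab^{-1}$ that satisfies \As{SIN}, \As{NBJ} and \As{AC}$_\nu$. It satisfies \As{IFC} by Proposition \ref{p:ifc}.

By Lemma \ref{l:u}, the closures of $(\E,\cC)$ and $(\E,\cC_u)$ are different forms on $L^2(\nu)$. Their semigroups therefore differ. Hence $(\XX_0,\XX_t)$ and $(\XX'_0,\XX'_t)$ have different laws for some $t$.

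The Yamada--Watanabe coupling \cite[Chapter IV]{IW} realizes both solutions on one filtered space, with the same initial state and the same Brownian motions. The four conditions persist, \As{IFC} by Proposition \ref{p:ifc}. So pathwise uniqueness fails. \qed

\begin{remark}\label{r:L1}
The definition of a weak solution in \cite{OO} also asks that each drift be integrable on $[0,T]$ in expectation. In Theorem \ref{t:2} we claim this only after restriction to a ball, where it follows from \eqref{:L2}. The two solutions above satisfy it in full. For large $R$, the set $S_R\setminus S_{R/2}$ contains a shell of unit width that meets no trap. By \eqref{:osc} and Lemma \ref{l:one}, this shell is crossed before time $T$ with probability $O(e^{-cR^3})$. By \eqref{:sand}, $P(|X_0^i|\ge R/2)=O(e^{-c_iR^3})$. On the other hand, \eqref{:L2} bounds the integral of $|\dl|^2$ over $S_{R+1}\times\sS$ by $e^{CR^2}$. Apply the Cauchy--Schwarz inequality on each shell $S_{R+1}\setminus S_R$ and sum over $R$.
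\end{remark}

\section{Appendix: a linear counterexample to the criterion}\label{s:A}

The criterion of \cite{OT}, as quoted in \cite[Theorems 13.3 and 13.4]{OO}, concerns ISDEs with general Borel coefficients. It asserts that, if $\nu$ is tail trivial and some weak solution satisfies \As{SIN}, \As{NBJ}, \As{AC}$_\nu$ and \As{IFC}, then pathwise uniqueness holds in that class. The following example is independent of the rest of the paper.

Consider configurations in $\R^2$ with exactly one point $(y_n,z_n)$ in each strip $(n,n+1)\times\R$, $n\ge1$. Put $(Jz)_n=2^nz_{n+1}-2^{n-1}z_{n-1}$ with $z_0=0$, and consider
\[
dy_n=dB^{n,1}+\pi\cot(\pi y_n)\,dt,\qquad dz_n=dB^{n,2}+\big((Jz)_n-z_n/2\big)\,dt.
\]
Under $\nu$, let all coordinates be independent, with $y_n$ of density $2\sin^2(\pi y)$ and $z_n$ standard normal. Then $\nu$ is tail trivial. The truncation $J_N$ of $J$ to the first $N$ coordinates is antisymmetric, so the truncated system preserves $\nu$. Its stationary solutions are tight coordinatewise. A limit is a weak solution $(y,z)$ with law $\nu$ at every time.

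Define $v$ by $v_1=1$ and $Jv=v$, that is, $v_{n+1}=2^{-n}v_n+v_{n-1}/2$. By induction $0<v_n\le0.9^{\,n-1}$, so $v\in\ell^2$. A coordinatewise subsequential limit $w(t)$ of $e^{tJ_N}v$ satisfies $\dot w=Jw$, $w(0)=v$ and $\|w(t)\|\le\|v\|$. Hence $\zeta(t)=e^{-t/2}(e^tv-w(t))$ satisfies
\[
\dot\zeta=J\zeta-\zeta/2,\qquad\zeta(0)=0,\qquad\zeta(t)\in\ell^2\setminus\{0\}\quad(t>0).
\]
So $(y,z+\zeta)$ is a second solution with the same initial state and the same Brownian motions. By the Cameron--Martin theorem, its law at each time is equivalent to $\nu$. Both solutions satisfy \As{SIN} and \As{NBJ}, because each particle stays in its strip. They satisfy \As{IFC} because the $y$-equations are decoupled and any finitely many $z$-equations form a linear system with continuous forcing.

\end{document}
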